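# The K-theory of right-angled Hecke C\*-algebras by deforming one 2×2 block

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raum and Skalski proved that a right-angled Hecke C\*-algebra has vanishing $K_1$ and that its clique projections form a basis of $K_0$. We give a short direct proof. We write the generators as matrices indexed by the cosets of a parabolic subgroup and deform a single $2\times2$ block. The proof uses no graph products, amalgamated free products or six-term exact sequences.

## 1. The theorem and its earlier proofs

Let $(W,S)$ be a right-angled Coxeter system with $S$ finite, identity $e$ and word length $|\cdot|$. Fix $q\in(0,\infty)^S$ and put $\mu_t=1/(1+q_t)$. For an element $0\le h\le1$ of a unital C\*-algebra, the matrix

$$
P(h)=\begin{pmatrix}h&\sqrt{h-h^2}\\ \sqrt{h-h^2}&1-h\end{pmatrix}
$$

is a projection.

The full group algebra $C^*(W)$ is the universal unital C\*-algebra generated by projections $p_t=(1+t)/2$, $t\in S$, which commute whenever the corresponding generators do. In the Hecke representation $\lambda_q$ on $\ell^2(W)$, the projection $p_t$ acts by $P(\mu_t)$ on each ordered pair $(\delta_w,\delta_{tw})$ with $|tw|>|w|$. The *Hecke C\*-algebra* is $C^*_q(W)=\lambda_q(C^*(W))$. This is the definition in [RS, §2.3], written in terms of the $p_t$. We use the same symbols for elements of $\mathbb C[W]$ and their images under $\lambda_q$.

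Let $\mathcal C$ be the set of *cliques*, that is, subsets of $S$ whose elements commute pairwise, including the empty set. Put $p_C=\prod_{t\in C}p_t$, with $p_\emptyset=1$.

**Theorem** (Raum–Skalski).

(a) *The map $C\mapsto[p_C]$ induces an isomorphism $\mathbb Z^{\mathcal C}\cong K_0(C^*_q(W))$, and $K_1(C^*_q(W))=0$.*

(b) *The algebra $C^*_q(W)$ satisfies the UCT, and $\lambda_q\colon C^*(W)\to C^*_q(W)$ is a KK-equivalence.*

Part (a) is the main theorem of [RS], its Theorem A. Part (b) is a step in the proof there and a by-product here.

**Earlier proofs.** For $q=1$, Sánchez-García [SG] computed the groups using the Baum–Connes isomorphism, and Kasprowski, Li and Lück [KLL] gave a basis indexed by cliques.

For general $q$, the proof in [RS] identifies $C_q^*(W)$ with a reduced graph product [Ca] and decomposes it as an amalgamated free product [CF]. It then uses two theorems of Fima and Germain [FG]. The first, also due to Hasegawa [H1], is the KK-equivalence of full and reduced amalgamated free products. The second is a mapping cone description, which gives a six-term sequence. The proof also uses K-nuclearity and the triangulated structure of KK.

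The shortest route I know through the literature applies the six-term sequence directly to the reduced algebras. The difficulty then lies in that sequence. Hasegawa's simpler proof of it [H2] still needs the main construction of [H1, FG], together with the theory of Cuntz–Pimsner algebras.

**What is new.** The contribution is the proof. We write down an explicit inverse for the map that adds one Coxeter generator, and verify it with one homotopy, which moves a single block from $P(\mu_s)$ to $P(p_s)$. The only analytic issue is that this homotopy must be defined on the reduced algebra. That follows because one cyclic vector gives the canonical trace (Lemma 2). The only outside inputs are the textbook facts listed in Section 2.

Comparing representations that agree away from a base point, and making a homotopy at that point, is an idea of Pimsner–Voiculescu [PV], Cuntz [Cu] and Julg–Valette [JV]. It also underlies [FG, H1]. Passing to a reduced algebra by computing moments on a cyclic subspace appears in [H1].

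## 2. Standard facts

**Words.** We use the exchange condition and the following two facts [BB, §§1.5, 2.4, 3.3].

- **(W1)** Two reduced words for the same element differ by interchanges of adjacent commuting letters.
- **(W2)** For $R\subset S$, the subgroup $W_R=\langle R\rangle$ is a Coxeter group with the same length function. Put $X=\{x\in W:|xt|>|x|\text{ for all }t\in R\}$. Every element of $W$ is uniquely of the form $xv$ with $x\in X$ and $v\in W_R$, and $|xv|=|x|+|v|$.

By (W2), after taking inverses, the $p_t$ with $t\in R$ act on each $\ell^2(W_Rw)$ as they do on $\ell^2(W_R)$. So the unital C\*-subalgebra of $C_q^*(W)$ that they generate is $C^*_q(W_R)$.

**The trace.** Put $T_t=(p_t-\mu_t)/\sqrt{\mu_t-\mu_t^2}$, so that $T_t\delta_w=\delta_{tw}$ when $|tw|>|w|$. For a reduced word $w=t_1\cdots t_n$ put $T_w=T_{t_1}\cdots T_{t_n}$. This is well defined by (W1). The $T_w$ span $\mathbb C[W]$, because $T_t^2\in\operatorname{span}(1,T_t)$.

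Since $T_w\delta_e=\delta_w$, the state $\tau=\langle\delta_e,\cdot\,\delta_e\rangle$ on $C^*_q(W)$ satisfies

$$
\tau(T_vT_w)=\begin{cases}1&\text{if }vw=e,\\0&\text{otherwise.}\end{cases}\tag{1}
$$

Hence $\tau$ is a trace. It is faithful, because a cyclic trace vector is separating.

**Pairs of homomorphisms.** Let $X$ be a countable set and $\mathcal K=\mathcal K(\ell^2X)$. Let $F,G$ be separable C\*-algebras. We view elements of the multiplier algebra $M(\mathcal K\otimes G)$ as $X\times X$ matrices. Write $\iota_x(a)$ for the matrix with entry $a$ at $(x,x)$ and zeros elsewhere.

Two \*-homomorphisms $\varphi,\psi\colon F\to M(\mathcal K\otimes G)$, not necessarily unital, that agree modulo $\mathcal K\otimes G$ define a class $[\varphi,\psi]\in KK(F,G)$. This is Cuntz's picture of KK [Bl, §17.6]. We need only its formal rules.

- Composing the class with a \*-homomorphism amounts to precomposing the pair with it, or to applying it to the matrix entries.
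- The class is constant along pointwise norm-continuous paths of such pairs.
- The class is additive on orthogonal sums. Moreover $[\varphi,\varphi]=0$, $[\psi,\varphi]=-[\varphi,\psi]$ and $[\iota_x,0]=1_F$.

We write products in the order of composition. For part (a), each class may simply be read as the map it induces on K-theory.

## 3. The deformation

Fix $s\in S$ and put

$$
R=S\setminus\{s\},\qquad L=\{t\in R:ts=st\},\qquad p=p_s,\qquad \mu=\mu_s,
$$

$$
A=C^*_q(W)\ \supset\ B=C^*_q(W_R)\ \supset\ D=C^*_q(W_L).
$$

The projection $p$ commutes with $D$. Let $X$ be the set in (W2) for this $R$. It contains $e$ and $s$. We first record the right-angled form of Deodhar's lemma.

**Lemma 1.** *Let $x\in X$ and $t\in S$ with $tx\notin X$. Then $|tx|>|x|$, $t\in R$ and $tx=xt$. If $x\neq e$, then $t\in L$.*

*Proof.* Choose $t'\in R$ with $|txt'|<|tx|$. Then $|x|<|xt'|\le|txt'|+1\le|tx|$. Fix a reduced word for $x$. By the exchange condition, $txt'$ is obtained by deleting one letter from the reduced word $tx$. That letter is not in $x$, since $|xt'|>|x|$. So $tx=xt'$, and $t'=t$ by (W1).

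If $x\ne e$, the word $x$ ends in $s$. The last $s$ then follows every $t$ in the word $tx$, but not in the word $xt$. By (W1), $s$ and $t$ commute. ∎

Identify $\ell^2(W)$ with $\ell^2(X)\otimes\ell^2(W_R)$ by (W2). By Lemma 1, $p_t$ becomes a block diagonal $X\times X$ matrix with

- the $2\times2$ block $P(\mu_t)$ on each pair $(x,tx)$ in $X$ with $|tx|>|x|$;
- the $1\times1$ block $p_t\in B$ at each $x\in X$ with $tx\notin X$.

These matrices lie in $M(\mathcal K\otimes B)$, which acts faithfully on $\ell^2(X)\otimes\ell^2(W_R)$. The identification therefore gives a \*-homomorphism

$$
\rho\colon A\to M(\mathcal K\otimes B)\subset M(\mathcal K\otimes A).
$$

For $b\in B$, the matrix $\rho(b)$ has the $1\times1$ block $b$ at $e$. For $d\in D$, the matrix $\rho(d)$ has the $1\times1$ block $d$ at both $e$ and $s$. Both statements are clear on generators.

Now let $h\in C^*(1,p)\subset A$ with $0\le h\le1$. **In $\rho(p)$, replace the block $P(\mu)$ on the pair $(e,s)$ by $P(h)$.** Leave all other blocks and all other generators unchanged.

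The entries of $P(h)$ commute with $D$, so the new projection still commutes with $\rho(p_t)$ for $t\in L$. We obtain a \*-homomorphism

$$
\rho_h\colon C^*(W)\to M(\mathcal K\otimes A),\qquad\text{with }\rho_\mu=\rho\circ\lambda_q .
$$

For each $u\in C^*(W)$, the element $\rho_h(u)$ is norm continuous in $h$ and independent of $h$ modulo $\mathcal K\otimes A$, since this holds for the generators.

**Lemma 2.** *If $h=(1-r)\mu+rp$ with $0\le r\le1$, then $\rho_h$ factors through $A$.*

*Proof.* We must show that $\rho_h$ vanishes on $J=\ker\lambda_q$. By continuity we may assume $r<1$. Then $h$ has spectrum in $(0,1)$, so $c=\sqrt{h-h^2}/\sqrt{\mu-\mu^2}$ is invertible.

Let the matrices act on the right Hilbert $A$-module $\ell^2(X)\otimes A$, with standard basis $(\xi_x)_{x\in X}$. For $x\in X$ and $t\in S$ with $|tx|>|x|$, the block description gives

$$
\rho_h(T_t)\xi_x=
\begin{cases}
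\xi_e\,rT_s+\xi_s\,c&\text{if }(t,x)=(s,e),\\
\xi_{tx}&\text{if }tx\in X\text{ and }(t,x)\ne(s,e),\\
\xi_x\,T_t&\text{if }tx\notin X.
\end{cases}\tag{2}
$$

*Step 1: $\xi_e$ gives the trace.* Write $x\le w$ if some reduced word for $w$ begins with a reduced word for $x$. Let $n(w)$ be the number of letters $s$ in a reduced word for $w$. We claim that

$$
\rho_h(T_w)\xi_e\ \in\ \xi_e\,r^{n(w)}T_w+\sum_{x\in X\setminus\{e\},\ x\le w}\xi_xA .\tag{3}
$$

This is clear for $w=e$. Assume it for $w$, let $|tw|>|w|$, and apply $\rho_h(T_t)$. By (2), the first term becomes $\xi_e\,r^{n(tw)}T_{tw}$, plus a term in $\xi_sA$ if $t=s$. In that case $s\le tw$, as required.

For the other terms, $x\le w$ implies $|tx|>|x|$ and $tx\le tw$. If $tx\in X$, then $\xi_xA$ is sent into $\xi_{tx}A$. Otherwise it is sent into itself, and $x\le xt=tx\le tw$ by Lemma 1. This proves (3).

By (1) and (3), the identity

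$$
\tau\big(\langle\xi_e,\rho_h(u)\xi_e\rangle\big)=\tau(\lambda_q(u))
$$

holds for every $u=T_w$, and hence for all $u\in C^*(W)$. Apply it to $u^*u$ with $u\in J$. Since $\tau$ is faithful, we get $\rho_h(J)\xi_e=0$.

*Step 2: $\xi_e$ is cyclic.* The vectors annihilated by $\rho_h(J)$ form a closed submodule $N$ containing $\xi_e$. It is invariant under $\rho_h$ because $J$ is an ideal. Every $y\in X\setminus\{e\}$ can be written as $y=tx$ with $t\in S$ and $|x|<|y|$, and then $x\in X$ by Lemma 1. By (2) and the invertibility of $c$, if $\xi_x\in N$ then $\xi_y\in N$. By induction on length, $N$ contains every basis vector. So $\rho_h(J)=0$. ∎

**The endpoint.** For $k\in\{0,1,1-p\}$, the matrix $P(1-k)=\operatorname{diag}(1-k,k)$ is diagonal. So the coordinate $e$ splits off from $\rho_{1-k}$. Let $\sigma_k$ be the \*-homomorphism obtained from $\rho_{1-k}$ by setting the $(e,e)$ entry to zero. Thus $\sigma_k(p)$ has the $1\times1$ block $k$ at $s$. On generators, this entry is the only difference between the three maps $\sigma_k$.

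By the last assertion of Lemma 1, $\sigma_0$ and $\sigma_1$ take values in $M(\mathcal K\otimes D)$. Their entries therefore commute with $p$. Checking on generators, we obtain an orthogonal sum of \*-homomorphisms

$$
\rho_p(u)=\iota_e(\lambda_q(u))+\sigma_0(u)\,p+\sigma_1(u)\,(1-p),\tag{4}
$$

where $p$ and $1-p$ multiply every matrix entry.

By (1), $\tau(dp)=\mu\tau(d)$ for $d\in D$. Since $\tau$ is faithful and $0<\mu<1$, both $d\mapsto dp$ and $d\mapsto d(1-p)$ are injective on $D$. Lemma 2 and (4) now show that $\sigma_0$ and $\sigma_1$ vanish on $J$.

From now on we regard $\sigma_0$, $\sigma_1$ and the maps $\rho_h$ of Lemma 2 as defined on $A$.

## 4. Adding one generator

Consider the \*-homomorphisms

$$
i\colon B\to A,\quad i(b)=b,\qquad\qquad j\colon D\to A,\quad j(d)=dp .
$$

On $1$ and on each $p_t$, the maps $\rho$, $\sigma_0$ and $\sigma_1$ differ in only finitely many entries. So we have classes

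$$
\beta=[\rho,\sigma_1]\in KK(A,B),\qquad\gamma=[\sigma_1,\sigma_0]\in KK(A,D).
$$

**Proposition 3.** *The class $(i,j)\in KK(B\oplus D,A)$ is invertible, with inverse $(\beta,\gamma)$. In particular, $i_*+j_*\colon K_*(B)\oplus K_*(D)\to K_*(A)$ is an isomorphism.*

*Proof.* For $b\in B$ and $d\in D$, the block descriptions give

$$
\rho(b)=\iota_e(b)+\sigma_1(b),\qquad\sigma_1(b)=\sigma_0(b),\qquad\sigma_1(dp)=\iota_s(d)+\sigma_0(dp).
$$

Both sums are orthogonal. Hence

$$
\beta i=1_B,\qquad\gamma i=0,\qquad\gamma j=1_D .
$$

Next we use the homotopy of Lemma 2, followed by (4). In $KK(A,A)$,

$$
\begin{aligned}
i\beta=[\rho_\mu,\sigma_1]&=[\rho_p,\sigma_1]\\
&=[\,\iota_e+\sigma_0p+\sigma_1(1-p),\ \ \sigma_1p+\sigma_1(1-p)\,]\\
&=1_A+[\sigma_0p,\sigma_1p]\\
&=1_A-j\gamma .
\end{aligned}
$$

So $i\beta+j\gamma=1_A$. Finally, $\beta j=\beta(i\beta+j\gamma)j=2\beta j$, which gives $\beta j=0$. ∎

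## 5. Proof of the theorem

**(a)** We use induction on $|S|$. For $S=\emptyset$ the algebra is $\mathbb C$ and the only clique is empty.

Otherwise choose $s\in S$. The induction hypothesis applies to $B$ and $D$. By Proposition 3, $K_1(A)=0$, and $K_0(A)$ has a basis consisting of

$$
i_*[p_C]=[p_C]\quad(C\subset R\text{ a clique}),\qquad j_*[p_C]=[p_{C\cup\{s\}}]\quad(C\subset L\text{ a clique}).
$$

The first family lists the cliques of $S$ that omit $s$, and the second lists those that contain $s$. ∎

**(b)** The same induction shows that the class

$$
\kappa_q=([p_C])_{C\in\mathcal C}\in KK(\mathbb C^{\mathcal C},C^*_q(W))
$$

is a KK-equivalence. Hence $C^*_q(W)$ satisfies the UCT.

Now repeat Sections 3 and 4 for the full algebras $A=C^*(W)$, $B=C^*(W_R)$ and $D=C^*(W_L)$, taking all $\mu_t=\frac12$. Here $\rho$ is the induced representation, given by $\rho(w)\xi_x=\xi_{x'}v$ when $wx=x'v$ with $x'\in X$ and $v\in W_R$. It has the same block description. The trace was used only to show that maps factor through $A$, and this is now automatic.

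So $\kappa=([p_C])_{C\in\mathcal C}\in KK(\mathbb C^{\mathcal C},C^*(W))$ is also a KK-equivalence. Since $\lambda_q\kappa=\kappa_q$, so is $\lambda_q$. ∎

The trace pairing computed in [RS] follows too. Expanding $p_C=\prod_{t\in C}\big(\mu_t+\sqrt{\mu_t-\mu_t^2}\,T_t\big)$ and using (1) gives $\tau(p_C)=\prod_{t\in C}(1+q_t)^{-1}$.

## Appendix. The application to classification

For completeness we deduce Theorem B of [RS]. As in [RS], this application uses a theorem of Dykema, which plays no role above.

Let $W=(\mathbb Z/2)^{*n}$ with $n\ge3$. Take a single parameter $q\in(0,1]$, and put $\mu=1/(1+q)$ and $A=C^*_q(W)$. By (1), the $p_t$ are free with respect to $\tau$. Then [Dy, Theorem 4.8] gives the following.

1. If $q>\frac1{n-1}$, then $A$ is simple with a unique tracial state.
2. If $q=\frac1{n-1}$, then $A$ has a character whose kernel is simple and non-unital.
3. If $q<\frac1{n-1}$, then $A=\mathbb Cz\oplus A_0$, where $z=\bigwedge_t p_t$, $\tau(z)=1-n(1-\mu)$, and $A_0$ is simple with a unique tracial state.

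So the isomorphism class of $A$ determines which case holds. The *unordered Elliott invariant* consists of $K_0$, $K_1$, $[1]$, the trace simplex and its pairing with $K_0$. By the theorem, $K_1=0$, and $[1]$ together with the $[p_t]$ is a basis of $K_0$.

In case 3, the two extreme traces take the values $1$ and $(\mu-\tau(z))/(1-\tau(z))=(n-1)/n$ on each $p_t$. The invariant is therefore independent of $q$.

In case 1, the group $\tau_*(K_0)=\mathbb Z+\mu\mathbb Z$ is an isomorphism invariant, and it detects whether $q$ is rational. If $q$ is irrational, this group determines $\pm\mu$ modulo $\mathbb Z$. Since $\frac12<\mu<1$, it determines $q$. If $q$ is rational, the group is $\frac1m\mathbb Z$, where $m$ is the order of $\mu$ in $\mathbb Q/\mathbb Z$. So it determines $m$.

Conversely, in the rational case $m$ determines the invariant. Choose $u\in K_0$ with $\tau_*(u)=1/m$. Then $[1]=mu+kf_1$ for some integer $k$ and some basis $f_1,\dots,f_n$ of $\ker\tau_*$. Since $[1]$ is primitive, $\gcd(k,m)=1$. In the expression

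$$
[1]=m(u-f_2)+(kf_1+mf_2),
$$

the second summand is primitive in $\ker\tau_*$. After changing $u$ and the basis, we may therefore assume $k=1$. In the basis $u,f_1,\dots,f_n$ of $K_0$, both $[1]$ and $\tau_*$ then depend only on $m$. This proves all assertions of [RS, Theorem B].
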